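\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\e{\epsilon}
\def\f{\varphi}
\def\gnp{\mathbb{G}_{n,p}}
\def\grp{\mathbb{G}_{r+1,p}}
\def\one{\mathbf{1}}
\def\con{\leftrightarrow}
\newcommand{\brac}[1]{\left( #1\right)}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}

\begin{document}
\title{{\bf On the probability that a random subgraph is planar}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite graph of minimum degree at least $r$, and let $G_p$ be obtained by keeping each edge of $G$ independently with probability $p=\frac{1+\e}{r}$. Frieze and Krivelevich showed that for constant $\e>0$ the probability that $G_p$ is planar tends to $0$ as $r$ grows. We find the best possible bound: for large $r$ this probability is maximized by $G=K_{r+1}$, and by no other graph. This holds whenever $\e\ge\lambda_0r^{-1/3}$, for a large constant $\lambda_0$, and it is false with a small constant in place of $\lambda_0$. We also find the optimal exponential rate of decay for graphs with a given number of vertices and a given average degree.
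\end{abstract}

\noindent{\bf AMS Classification:} 05C80, 05C10.

\section{Introduction}

The binomial random graph $\gnp$ ceases to be planar around $p=1/n$. This goes back to Erd\H{o}s and R\'enyi \cite{ER}, with a correction by \L uczak and Wierman \cite{LW}. \L uczak, Pittel and Wierman \cite{LPW} showed that the change takes place in the critical window $np=1+O(n^{-1/3})$, where the probability of planarity stays bounded away from $0$ and $1$. Its limit in the window was computed by Noy, Ravelomanana and Ru\'e \cite{NRR}.

For a finite graph $G$, let $G_p$ be the random subgraph that contains each edge of $G$ independently with probability $p$. Frieze and Krivelevich \cite{FK} proved that if $G$ has minimum degree $r$ and $p=\frac{1+\e}{r}$, with $\e>0$ constant, then $\Pr(G_p\text{ is planar})\le\theta_r$ for some $\theta_r\to0$. Under the same assumptions Erde, Kang and Krivelevich \cite{EKK} found a complete minor of order $\Omega(\sqrt{r/\ln r})$ in $G_p$, again with probability $1-o(1)$. For graphs of average degree $r$ and constant $\e$, a component of order $\Omega(r)$ was recently obtained by Christoph, Morawski and Wigderson \cite{CMW}.

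Our main result determines the optimal $\theta_r$ exactly, for all $p$ down to the critical window.

\begin{theorem}\label{th1}
There are absolute constants $\lambda_0,r_0$ such that the following holds. Let $r\ge r_0$ and $\frac{1+\lambda_0r^{-1/3}}{r}\le p<1$. If $G\ne K_{r+1}$ is a finite graph with minimum degree at least $r$, then
$$\Pr(G_p\text{ is planar})<\Pr(\grp\text{ is planar}).$$
\end{theorem}

The proof starts from an asymptotic bound, which needs only the average degree and which decays with the number of vertices. For $y\ge 0$ let
$$\f(y)=\frac{y^2+2y}{2(1+y)}-\ln(1+y),$$
so that $\f(y)\sim y^3/6$ as $y\to0$. In order to cover large $p$ as well, we write $p=1-e^{-(1+\e)/r}$. For bounded $\e$ the next statement is unchanged if we put $p=\frac{1+\e}{r}$.

\begin{theorem}\label{th2}
Let $r\to\infty$ and $p=1-e^{-(1+\e)/r}$, where $\e=\e(r)$ satisfies $\e^3r\to\infty$. Then, uniformly over all $n$ and all graphs $G$ with $n$ vertices and average degree at least $r$,
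$$\Pr(G_p\text{ is planar})\le e^{-(1+o(1))\f(\e)n}.$$
Equality holds when $G$ is a disjoint union of copies of $K_{r+1}$.
\end{theorem}

Thus the optimal $\theta_r$ is $e^{-(1+o(1))\f(\e)r}$. Also, $G_p$ is non-planar with high probability as soon as $\e^3r\to\infty$, and by \cite{LPW} this condition cannot be weakened. For the complete graph the function $\f$ is familiar: it is the rate for $\gnp$ to be a forest, see Biskup, Chayes and Smith \cite{BCS}, and sparse planar graphs were enumerated by Kang and \L uczak \cite{KL}. The content of Theorem \ref{th2} is that no other host graph has a smaller rate.

Finally, the range of $p$ in Theorem \ref{th1} is best possible up to the value of $\lambda_0$.

\begin{theorem}\label{th3}
There is a constant $\lambda_1>0$ such that for every large $r$ some $r$-regular graph $G$ satisfies
$$\Pr(G_p\text{ is planar})>\Pr(\grp\text{ is planar})\quad\text{for all }\ \frac1r\le p\le\frac{1+\lambda_1r^{-1/3}}{r}.$$
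\end{theorem}

\section{Proof of Theorem \ref{th2}}

We will often use the following properties of $\f$. If $h=y/(1+y)$ then $\f'(y)=h^2/2$. As $h$ is increasing and concave in $y$, the function $\f$ is convex and
\begin{equation}\label{phi}
yh^2/6\le\f(y)\le yh^2/2.
\end{equation}
Moreover, with $\Lambda(h)=-h-\ln(1-h)$,
\begin{equation}\label{lam}
hy/2-\Lambda(h)=\f(y)\quad\text{and}\quad(1-h)y+\Lambda(h)=-\ln(1-h).
\end{equation}

\noindent{\bf Notation:} Let $W=(w_{uv})$ be a symmetric matrix indexed by an $n$-set $V$, with zero diagonal and entries in $[0,w]$. Let $H=H(W)$ be the multigraph in which each pair $uv$ is joined, independently, by a Poisson number of edges with mean $w_{uv}$. Put $\pi(W)=\Pr(H\text{ is planar})$. If $w=-\ln(1-p)$ and $W$ is $w$ times the adjacency matrix of $G$, then the simple graph underlying $H$ is $G_p$. Two parallel edges count as a cycle. The \emph{cycle rank} of a multigraph is the number of its edges outside a maximal forest. We write $C_x$ for the component of $x$, and $x\con y$ if $y\in C_x$.

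\subsection{$\gnp$}

We first deal with the lower bound for the complete graph. Let $X_m$ count the tree components of order $m$ in $\gnp$, and let $\psi(x)=x-1-\ln x$. If $np=\Theta(1)$ and $m\le(1-\Omega(1))n$, then Stirling's formula gives
\begin{equation}\label{trees}
\begin{split}
\E X_m&=\binom nm m^{m-2}p^{m-1}(1-p)^{m(n-m)+\binom{m-1}2}\\
&=\Theta(nm^{-5/2})\exp\brac{-\int_0^m\psi(p(n-u))\,du}.
\end{split}
\end{equation}

\begin{lemma}\label{lem1}
If $np=1+\e$, where $\e=O(1)$ and $\e^3n\to\infty$, then $\gnp$ is planar with probability at least $e^{-(1+o(1))\f(\e)n}$.
\end{lemma}
\proofstart
Let $m_0=n-1/p=\Theta(\e n)$ and $m_0\le m\le m_0+n^{2/3}$. The integral in \eqref{trees} is then $n\f(\e)+O(1)$. Given that a particular tree of order $m$ is a component, the rest of the graph is $\mathbb{G}_{n-m,p}$, with $(n-m)p\le1$. This is planar with probability $\Omega(1)$ by \cite{LPW}. With probability $1-o(1)$ its components all have fewer than $m_0$ vertices, because $m_0\gg n^{2/3}$, see \cite[Chapter 5]{JLR}. The resulting events are disjoint for different trees. Summing \eqref{trees} over $m$ gives the lower bound $\Omega((\e^3n)^{-5/6})e^{-n\f(\e)}$.
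\proofend

\subsection{Proof outline}

For $h\in[0,1)^V$ let
$$J(h)=\sum_{\{u,v\}}w_{uv}h_uh_v-\sum_v\Lambda(h_v),\qquad I(W)=\max_hJ(h).$$
Taking $h\equiv\e/(1+\e)$ and using \eqref{lam}, we see that
\begin{equation}\label{avg}
I(W)\ge n\f(\e)\quad\text{if the average row sum of $W$ is at least }1+\e.
\end{equation}
The theorem rests on the following lemma. Its second part is needed for Theorem~\ref{th1}.

\begin{lemma}\label{lem2}
For every $\alpha\in(0,1)$ there is $C$ such that if $w\le1/C$ then
$$\pi(W)\le\exp\brac{-(1-\alpha)I(W)+Cwn}.$$
Suppose in addition that all off-diagonal weights equal $w$, and that $(n-1)w=1+\e$ with $0<\e\le1/\alpha$. Make each vertex a seed independently with probability $1-e^{-s}$, where $s\le\e^2/(1+\e)$. Let $j_0$ be the total cycle rank of the components of $H$ that contain a seed. Then the same upper bound holds for $\E[\one(H\text{ is planar})e^{j_0}]$.
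\end{lemma}

As in the classical analysis of $\gnp$ \cite{LPW}, we split $H$ into a core and the trees hanging from it. We first bound the probability that a given core is the core of $H$. Up to a small loss, the bound is $e^{-I(W)}$ times a product of weights of its edges and vertices. We then show that the sum of these products over all \emph{planar} cores is small. Seeds are used to keep most of the small unicyclic components out of the core.

We fix the parameters now. Let $\eta>0$ be small in terms of $\alpha$, and put
$$\xi=\eta/200,\qquad b=(3w)^{1/3},\qquad a=b^2,\qquad\delta=b/\xi.$$
We take $C$ so large that $w\le\eta$ and $\delta\le1$. For $h\in[0,1]^V$ define
$$y_v=\sum_uw_{uv}h_u,\qquad\sigma_v=\eta\brac{\delta^2+\min\{y_v,1\}^2},\qquad z_v=y_v+\sigma_v.$$
The map $T(h)=(z_v/(1+z_v))_{v\in V}$ is increasing. So it has a largest fixed point, and this dominates every $h'$ with $h'\le T(h')$. For the rest of the proof of Lemma \ref{lem2}, $h,y,\sigma,z$ refer to this fixed point. Let
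$$S=\sum_v\f(z_v),\qquad\kappa_v=z_vh_v,$$
and make each $v$ a \emph{seed} with probability $1-e^{-\kappa_v}$, independently of everything else.

\subsection{Forests}

For disjoint $A,U\subseteq V$, let $F(A,U)$ be the probability of the following event in $H[A\cup U]$: every component meeting $A$ is a tree with exactly one vertex in $A$, and every component containing a seed is a tree. Let
$$\Phi(A,U)=\max_x\Big(\sum_{\{u,v\}\subseteq A\cup U}w_{uv}x_ux_v-\sum_{u\in U}\Lambda(x_u)\Big),$$
where $x=1$ on $A$ and $0\le x<1$ on $U$. (For bounds on the number of forests in a regular graph, by a different method, see Bencs and Csikv\'ari \cite{BC}.)

\begin{lemma}\label{lem3}
We have $I(W)\le S$, and
$$F(A,U)\le\exp\Big(-\Phi(A,U)+2\sum_{e\subseteq A\cup U}w_e^2\Big).$$
\end{lemma}
\proofstart
Let $x$ attain $\Phi(A,U)$ and put $t_u=\sum_{v\in A\cup U}w_{uv}x_v$. Optimality gives $x_u=t_u/(1+t_u)$ for all $u\in U$. If $A=\emptyset$, then $x$, extended by zero, satisfies $x\le T(x)$. In this case $x\le h$ and $t\le z$, and by \eqref{phi} and \eqref{lam},
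\begin{equation}\label{empty}
\Phi(\emptyset,U)=\sum_{u\in U}\f(t_u)\le\min\Big\{S,\ \sum_{u\in U}\kappa_ux_u\Big\}.
\end{equation}
In particular $I(W)\le S$. We prove the second claim by induction on $|A\cup U|$, the empty case being trivial. Denote its right-hand side by $\bar F(A,U)$.

\medskip\noindent{\bf Case 1:} $A\ne\emptyset$.\\
Choose $v\in A$. On our event $v$ sends no edge to $A$, and sends single edges to some set $N\subseteq U$. With $A_N=(A\setminus\{v\})\cup N$ we have
$$F(A,U)=\exp\Big(-\sum_{u\in A\cup U}w_{uv}\Big)\sum_{N\subseteq U}F(A_N,U\setminus N)\prod_{u\in N}w_{uv}.$$
Delete the coordinate $v$ from $x$ and raise the coordinates in $N$ to $1$. By \eqref{lam} this shows that
$$\Phi(A_N,U\setminus N)\ge\Phi(A,U)-t_v+\sum_{u\in N}\brac{-\ln(1-x_u)-w_{uv}}.$$
Now $t_v-\sum_{u\in A\cup U}w_{uv}=-\sum_{u\in U}w_{uv}(1-x_u)$. So by induction
$$\frac{F(A,U)}{\bar F(A,U)}\le\prod_{u\in U}e^{-w_{uv}(1-x_u)-2w_{uv}^2}\brac{1+w_{uv}(1-x_u)e^{w_{uv}}}\le1.$$

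\noindent{\bf Case 2:} $A=\emptyset$.\\
Suppose that $F=F(\emptyset,U)>\bar F(\emptyset,U)$. Let $Y$ be the set of vertices in components of $H[U]$ that contain a cycle, and let $\kappa(Y)=\sum_{u\in Y}\kappa_u$. Then $F=\E e^{-\kappa(Y)}$. Let $\Pr'$ be the probability measure with density $e^{-\kappa(Y)}/F$.

Raising $x_u$ to $1$ shows that $\Phi(\{u\},U\setminus\{u\})\ge\Phi(\emptyset,U)-\ln(1-x_u)$. Hence by Case 1,
$$\Pr'(u\notin Y)=F(\{u\},U\setminus\{u\})/F\le1-x_u.$$
Jensen's inequality and \eqref{empty} now give
$$-\ln F=\ln\E'e^{\kappa(Y)}\ge\sum_{u\in U}\kappa_ux_u\ge\Phi(\emptyset,U),$$
a contradiction.
\proofend

Let $\rho_v=2\eta z_v$ if $z_v>1$, and $\rho_v=0$ otherwise. Define the vertex weights
$$g_v=e^{-(1-h_v)y_v-\Lambda(h_v)-\rho_v}=(1-h_v)\exp\brac{\frac{\sigma_v}{1+z_v}-\rho_v}\le1.$$
Raising $h$ to $1$ on $A$ gives $\Phi(A,V\setminus A)\ge J(h)-\sum_{v\in A}(\ln g_v+\rho_v)$. By \eqref{lam}, $J(h)=S-\frac12\sum_vh_v\sigma_v$. By \eqref{phi}, we have $\rho_v\le48\eta\f(z_v)$ and
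$$h_v\sigma_v\le\eta(h_v\delta^2+4h_v^3)\le\eta(\delta^3+30\f(z_v)).$$
Evaluating $J$ at the constant vector $1/2$ gives $\sum_ew_e\le4I(W)+n$, so $\sum_ew_e^2\le4\eta S+wn$. Lemma \ref{lem3} therefore implies that for all $A\subseteq V$,
\begin{equation}\label{forest}
F(A,V\setminus A)\le\exp\brac{-S+O(\eta S)+O(wn/\eta^2)}\prod_{v\in A}g_v.
\end{equation}

\subsection{Planar branches}

Call $v$ a \emph{hub} if $z_v>1/(4\xi)$, and \emph{light} otherwise. Let $B$ be the set of hubs. Hubs have $h_v\ge1/2$, so by \eqref{phi},
\begin{equation}\label{hubs}
\sum_{v\in B}z_v\le24S\quad\text{and}\quad|B|\le96\xi S.
\end{equation}
A \emph{branch} at a light vertex $u$ is a connected planar loopless multigraph $Q$, with $u\in V(Q)\subseteq V$, such that $Q-B$ is connected, no edge joins two hubs, $u$ has degree at least $1$, and all other light vertices have degree at least $2$. Let $N(Q)=V(Q)\cap B$, let $j(Q)$ be the cycle rank of $Q-B$, and put
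$$\omega(Q)=e^{j(Q)}\prod_{e\in E(Q)}w_e\prod_{v\in V(Q)\setminus B}g_v.$$

\begin{lemma}\label{lem4}
If $u$ is light and $R\subseteq B$, $|R|\le6$, then
$$\sum_{Q\text{ a branch at }u}\omega(Q)(\xi/4)^{|N(Q)\setminus R|}\le\xi h_u.$$
\end{lemma}
\proofstart
We use the standard encoding of a plane graph by a spanning tree and a system of parentheses, see \cite{T}. Embed $Q$ in the plane. Take a depth-first search tree of $Q-B$ rooted at $u$, and attach each hub of $Q$ to it as a leaf. Every remaining edge joins a light vertex either to one of its ancestors or to a hub. Cut it into an \emph{$a$-stub} at the former end and a \emph{$b$-stub} at the ancestor or hub. In a walk around the tree the stubs are paired without crossings. So $Q$ is determined by the labeled ordered tree with its stubs, once each stub is marked as opening or closing.

Give this decorated tree the weight obtained by multiplying $w_e$ for each tree edge, $g_v$ for each light vertex, $\xi/4$ for each hub outside $R$, and $a$ or $b$ for each stub according to its type. Each cut edge contributes $ab=3w$, and there are at least $j(Q)$ of them. So this weight is at least the term of $Q$ in the sum.

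In a decorated tree a hub carries only $b$-stubs. A light vertex carries a sequence of children and stubs, and this sequence includes a child or an $a$-stub. Indeed it is non-empty by the degree conditions, and a light vertex without children has no $b$-stub. We sum over all decorated trees with these properties, allowing labels to repeat. We show by induction on $i$ that those rooted at a light vertex $v$ and having at most $i$ levels of light vertices have total weight at most $\xi h_v$. For $i=0$ there are none.

By the inductive hypothesis, one entry of the sequence at $v$, other than a $b$-stub, has total weight at most
$$\sum_{v'\notin B}w_{vv'}\xi h_{v'}+\frac1{1-2b}\Big(\frac\xi4\sum_{v'\in B}w_{vv'}+6w\Big)+2a\le q:=\xi y_v+3a.$$
Note that $q\le\xi(z_v-3\sigma_v/4)\le1/4$. The total weight at $v$ is thus at most
\begin{align*}
g_v\sum_{d\ge1}\brac{(q+2b)^d-(2b)^d}&=\frac{g_vq}{(1-2b)(1-q-2b)}\\
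&\le\xi h_v\exp\brac{\frac{\sigma_v}{1+z_v}-\frac{3\sigma_v}{4z_v}-\rho_v+2\xi z_v+8\xi\delta}.
\end{align*}
If $z_v>1$, the exponent is at most $\eta-2\eta z_v+10\xi z_v<0$. If $z_v\le1$, then $\sigma_v\ge\eta(y_v+\delta)^2/2$ and $z_v\le2(y_v+\delta)$, so the exponent is at most
$$-\frac{\sigma_v}{4z_v}+12\xi(y_v+\delta)\le\brac{12\xi-\frac\eta{16}}(y_v+\delta)<0.$$
This completes the induction.
\proofend

A \emph{piece} is either a branch $Q$ with $N(Q)\neq\emptyset$ in which all light vertices have degree at least $2$, or a single edge $e$ between two hubs. In the latter case $N(Q)=e$ and $\omega(Q)=w_e$. Deleting an edge $vu$ at a hub $v$ from a piece of the first kind, and deleting $v$ if it becomes isolated, leaves a branch at $u$. So for $v\in R\subseteq B$ with $|R|\le6$,
\begin{equation}\label{pieces}
\sum_{\text{pieces }Q\ni v}\omega(Q)(\xi/4)^{|N(Q)\setminus R|}\le\xi y_v+5w\le\xi z_v.
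\end{equation}

\subsection{Summing over cores}

We can now prove Lemma \ref{lem2}. Suppose that $H$ is planar, and consider each component $X$ of $H-B$.
\begin{itemize}
\item If $X$ sends an edge to $B$, take $X$ with its edges to $B$ and repeatedly delete light vertices of degree at most $1$. We obtain a piece, unless $X$ is a tree with just one edge to $B$, in which case we keep nothing.
\item If $X$ sends no edge to $B$ but contains a cycle and a seed, choose a seed $u\in X$ and repeatedly delete vertices of degree $1$ other than $u$. We obtain a branch at $u$ without hubs, which we call a \emph{seed branch}.
\end{itemize}
Each edge of $H[B]$ is also a piece. The \emph{core} $K$ is the union of $B$, the pieces and the seed branches. Let $A=V(K)$. Then $H[A]=K$, and $H-E(K)$ satisfies the event defining $F(A,V\setminus A)$. So a given core, with given chosen seeds $u$, arises with probability at most
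$$F(A,V\setminus A)\prod_u\kappa_u\prod_{e\subseteq A}\frac{w_e^{m_e}}{m_e!},$$
where $m_e$ is the multiplicity of the pair $e$ in $K$. Let $j$ be the cycle rank of $K-B$. By \eqref{forest},
\begin{equation}\label{master}
\E[\one(H\text{ is planar})e^j]\le\exp\brac{-S+O(\eta S)+O(wn/\eta^2)}\cdot\Xi.
\end{equation}
Here $\Xi$ is the sum over all possible cores of the product of $\omega(Q)$ over the pieces and $\kappa_u\omega(Q)$ over the seed branches, divided by $m!$ for each piece that is repeated $m$ times. We use the fact that a sum of this form over all multisets from a given collection equals the exponential of the total weight of the collection.

By Lemma \ref{lem4} and \eqref{phi}, the seed branches contribute a factor of at most $\exp(\xi\sum_u\kappa_uh_u)\le e^{6\xi S}$.

Declare \emph{principal} all pieces of the core with $|N(Q)|\ge3$, and one piece for each pair of hubs that occurs as some $N(Q)$. These pairs form a simple graph $\Gamma$ on $B$, which is a minor of $H$, and so has at most $3|B|$ edges. Suppose that there are $k$ pieces with $|N(Q)|\ge3$. Contracting their light parts gives a planar bipartite graph, so their sum $L=\sum|N(Q)|$ satisfies $3k\le L\le2(k+|B|)$. Thus $L\le6|B|$, and $\sum|N(Q)|\le12|B|$ over all principal pieces. By \eqref{pieces}, the principal pieces contribute at most
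$$(4/\xi)^{12|B|}\exp\Big(\sum_{\text{pieces }Q}\omega(Q)(\xi/4)^{|N(Q)|}\Big)\le(4/\xi)^{12|B|}\exp\Big(\xi\sum_{v\in B}z_v\Big).$$

The principal pieces determine the planar graph $\Gamma$. Orient it with out-degrees at most $5$, and let $R_v$ consist of $v$ and its out-neighbors. Every other piece of the core has $v\in N(Q)\subseteq R_v$ for some $v$. By \eqref{pieces} with $R=R_v$, these pieces contribute at most $\exp(\xi\sum_{v\in B}z_v)$.

Using \eqref{hubs} we get $\ln\Xi=O(\eta\ln(1/\eta)S)$. Since $S\ge I(W)$, the first part of Lemma \ref{lem2} follows from \eqref{master} for small $\eta$.

In the setting of the second part $z_v\le3+1/\alpha$, so there are no hubs if $\eta$ is small. Hence $j$ is the total cycle rank of the components with a seed. The vector $h'\equiv\e/(1+\e)$ satisfies $h'\le T(h')$, so $\kappa_v\ge\e^2/(1+\e)\ge s$. We can therefore couple the two sets of seeds so that $j_0\le j$. This proves Lemma \ref{lem2}.
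\proofend

To deduce Theorem \ref{th2}, put $c=1+\e$ and $w=c/r$. Passing to subsequences, we may assume that $\e$ is bounded or tends to infinity. If $\e$ is bounded, then $wn=o(\f(\e)n)$. The upper bound follows from Lemma \ref{lem2} and \eqref{avg}, and the case of equality from Lemma \ref{lem1}.

If $\e\to\infty$, then $\f(\e)\sim c/2$. A planar graph has at most $3n$ edges. So with $\vartheta=e^{-w}/c$,
$$\Pr(G_p\text{ is planar})\le\vartheta^{-3n}(1-p+p\vartheta)^{e(G)}\le e^{3n(w+\ln c)-(c-1)n/2}=e^{-(1+o(1))cn/2}.$$
If $G$ is $r$-regular, then $G_p$ is empty with probability $e^{-cn/2}$, which gives equality.
\proofend

\section{Proof of Theorem \ref{th1}}

Write $\mu$ for the law of $H$ conditioned to be planar. A pair $xy$ is \emph{blocked} in a planar multigraph $H$ if $H+xy$ is non-planar. This can only happen if $x\ne y$ and $x\con y$.

We use three standard tools. By Harris's inequality, $\E_\mu f\le\E f$ for increasing $f$. By the BK inequality, the probability that several connections occur along edge-disjoint paths is at most the product of their probabilities, see \cite{G}. Finally, the Mecke formula \cite{LP} states that $\E\sum_{e\in E(H)}f(H-e,e)=\sum_ew_e\E f(H,e)$ for $f\ge0$. It implies that
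\begin{equation}\label{mecke}
\E_\mu\sum_{e\in E(H)}f(H-e,e)=\sum_ew_e\E_\mu[f(H,e)\one(e\text{ is not blocked})].
\end{equation}

\subsection{Proof outline}

Put $w=-\ln(1-p)$ and $c=rw=1+\e$. If the theorem fails, there is a sequence of counterexamples $G$ with $r\to\infty$ and $\e^3r\to\infty$. Let $G$ have $n=r+1+k$ vertices, where $k\ge1$. Theorem \ref{th2} shows that $k=o(r)$. We may again assume that $\e$ is bounded or tends to infinity.

Suppose first that $\e\to\infty$. Let $\beta=e^w-1$, and let $Z_i$ be the sum of $\beta^{e(P)}$ over the simple planar graphs $P$ on $i$ labeled vertices. At least half the vertices of such a graph have degree at most $11$. So $Z_i\le2(1+n\beta)^{11}Z_{i-1}=e^{o(c)}Z_{i-1}$ for $i\le n$, and
$$\Pr(G_p\text{ is planar})\le e^{-cn/2}Z_n\le e^{-ck/2+o(ck)}\,\Pr(\grp\text{ is planar}),$$
a contradiction.

From now on $\e$ is bounded, and implied constants may depend on its upper bound. Note that $w=o(\e^3)$. Let $d_x=w(\deg_G(x)-r)\geq0$. Applying Theorem \ref{th2} with the actual average degree of $G$ gives $\f(\e+\frac1n\sum_xd_x)\le(1+o(1))\f(\e)$. As $\f$ is convex and $\f(0)=0$, we get
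\begin{equation}\label{dsum}
\sum_xd_x=o(\e n).
\end{equation}
Let $\pi_i$ be the probability of planarity on $i$ vertices when all weights equal $c/(i-1)$. Thus $\pi_{r+1}=\Pr(\grp\text{ is planar})$. We first spread the weights of $G$ evenly over all pairs, and then remove vertices one at a time while keeping the expected degree equal to $c$.

\begin{lemma}\label{lem5}
$\Pr(G_p\text{ is planar})\le\pi_ne^{o(k\e^3)}$.
\end{lemma}

\begin{lemma}\label{lem6}
$\pi_{i+1}\le\pi_ie^{-\Omega(\e^3)}$, uniformly for $r+1\le i\le2r$.
\end{lemma}

Together these give $\Pr(G_p\text{ is planar})\le\pi_{r+1}e^{-\Omega(k\e^3)}$. This contradiction proves Theorem \ref{th1}.

\subsection{Spreading the weights}

Here we prove Lemma \ref{lem5}. Let $W^0$ be $w$ times the adjacency matrix of $G$, let $W^1$ have all off-diagonal entries $c/(n-1)$, and put $W^t=(1-t)W^0+tW^1$. Fix $t\in(0,1)$, let $H=H(W^t)$, and write $w_{xu}$ for the entries of $W^t$. All estimates will be uniform in $t$ and in the choice of vertices. The row sums of $W^t$ are $D_x=c+(1-t)d_x$. Let
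$$M_{xu}=w-w_{xu}\in[0,w],\qquad\eta=(k+1)w=o(1),$$
where $x=u$ is allowed. The row sums of $M$ are $\eta-(1-t)d_x\le\eta$.

\medskip\noindent{\bf Step 1: connection probabilities.}
For $i=2,3$, let $\tau_i$ be the largest probability that $i$ given distinct vertices lie in one component of the unconditioned $H$. We claim that
\begin{equation}\label{tau}
\tau_2=O(\e^2)\quad\text{and}\quad\tau_3=O(\e^3).
\end{equation}
Let $A_i=w^i\E\sum_C|C|^i$, the sum being over components. A minimal tree joining three vertices is either a path or has them as its three leaves. Summing over the edges at the given vertices, and using the BK inequality for the path, we get
$$\tau_2\le w+A_2\le2A_2,\qquad\tau_3\le A_3+3\tau_2^2.$$

Let $\rho_x=\E(1-e^{-\e^2|C_x|})$, and let $\bar\rho$ be its average over $x$. If each vertex is marked with probability $1-e^{-\e^2}$, then $\rho_x$ is the probability that $C_x$ contains a mark. Conditioning on $H-x$ and its marks, and using Jensen's inequality, gives $1-\rho_x\ge\exp(-\e^2-\sum_uw_{xu}\rho_u)$. Hence
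$$\rho_x+\rho_x^2/2\le\e^2+\sum_uw_{xu}\rho_u.$$
In particular $\max_x\rho_x=O(\e^2+\bar\rho)$. We sum over $x$ and use $\sum_x(D_x-1)=O(\e n)$ to get $\bar\rho^2=O(\e^2+\e\bar\rho)$. So $\bar\rho=O(\e)$. For a uniformly random $x$, splitting at $|C_x|=\e^{-2}$ and using the Cauchy--Schwarz inequality gives $\E|C_x|\le2\bar\rho/\e^2+(2\bar\rho\,\E|C_x|^2)^{1/2}$. Therefore
\begin{equation}\label{A2}
A_2=O\brac{\e^2+\sqrt{\e A_3}}.
\end{equation}

Let $w(C)$ be the total weight of the pairs inside $C$. By the Mecke formula, the expected number of edges of $C_y$ is $\E(\sum_{x\in C_y}D_x-w(C_y))$. This is at least $\E|C_y|-1$. Summing over $y$,
$$\E\sum_C|C|w(C)\le n+\sum_x(D_x-1)\E|C_x|\le n+O(\e n)(1+n\tau_2).$$
Now $2w(C)=w|C|^2-\sum_{x,u\in C}M_{xu}$, and
$$\E\sum_C|C|\sum_{x,u\in C}M_{xu}\le nw(1+n\tau_2)+n\eta(2\tau_2+n\tau_3).$$
It follows that $A_3=O(w+\e\tau_2+\eta\tau_3)$. By \eqref{A2} this is $O(\e^3+\sqrt{\e^3A_3})+o(A_3)$. So $A_3=O(\e^3)$, and \eqref{tau} follows.

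\medskip\noindent{\bf Step 2: a linear equation.}
Let $b(x,y)=\mu(xy\text{ is blocked})$, with $b(y,y)=0$. By Harris's inequality $b(x,y)=O(\e^2)$. We claim that for each $y$, the quantities
\begin{equation}\label{linear}
b(x,y)-\sum_uw_{xu}b(u,y),\qquad x\ne y,
\end{equation}
differ from each other by $o(\e^3)$. Fix $y$, and for planar $H$ and $x\neq y$ define
\begin{align*}
F_x(H)={}&\one(xy\text{ is blocked})-\#\{e=xu\in E(H):uy\text{ is blocked in }H-e\}\\
&-w\,\#\{u:xu\text{ and }uy\text{ are blocked}\}.
\end{align*}
By \eqref{mecke}, $\E_\mu F_x$ differs from \eqref{linear} by $\sum_uM_{xu}\,\mu(xu,uy\text{ are blocked})\le\eta\tau_3$. So it is enough to show that $\E_\mu F_x-\E_\mu F_{x'}=o(\e^3)$ for $x,x'\neq y$.

Let $\nu_x$ be the number of edges at $x$ that are not bridges. We have
$$|F_x|\le F_x^*:=\one(x\con y)(\nu_x+w|C_x|).$$
To see this, note that $F_x=0$ unless $x\con y$, and that a bridge at $x$ can be counted in the second term only if it separates $x$ from $y$. If there is such a bridge $e=xu$, then $xy$ is blocked in $H$ exactly when $uy$ is blocked in $H-e$, so its contribution cancels the first term. If there is none, then $\nu_x\ge1$. In both cases the first two terms together have absolute value at most $\nu_x$.

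The function $F_x^*$ is increasing. For a fixed pair $e$, the Mecke formula gives
$$\E F_x^*(H+e)\le2w\sum_u\Pr(x\con y\con u\text{ in }H+e)+\Pr(e\subseteq C_y),$$
where the last term accounts for the added edge itself. This is always $O(1)$. If $y\notin e$, it is $O(\e^3)$. Indeed, for $u\notin e\cup\{x,y\}$, the event in the sum requires that each of $u,y$ is joined in $H$ to a vertex of $e\cup\{x\}$, and this has probability $O(\tau_3+\tau_2^2)$.

Let $\sigma$ be the transposition of $x$ and $x'$. Then $F_{x'}(\sigma H)=F_x(H)$, and likewise for $F^*$. Since $\mu(\sigma H)/\mu(H)=\prod_{e\in E(H)}w_{\sigma e}/w_e$, we have
$$(\mu(H)-\mu(\sigma H))_+\le\mu(H)\sum_{e\in E(H)}(1-w_{\sigma e}/w_e)_+.$$
Using \eqref{mecke} and Harris's inequality, we obtain
\begin{align*}
|\E_\mu F_x-\E_\mu F_{x'}|&\le\sum_H(\mu(H)-\mu(\sigma H))_+\,(F^*_x+F^*_{x'})(H)\\
&\le\sum_e(w_e-w_{\sigma e})_+\,\E(F^*_x+F^*_{x'})(H+e).
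\end{align*}
The coefficients $(w_e-w_{\sigma e})_+$ are at most $w$, their sum is at most $2\eta$, and at most two pairs containing $y$ have a non-zero coefficient. So the last sum is $O(\eta\e^3+w)=o(\e^3)$, as claimed.

\medskip\noindent{\bf Step 3: solving the equation.}
Fix $y$ and let $f(x)=b(x,y)$. By Step 2 there is $K_y$, with $0\le K_y=O(\e^2)$, such that
$$f(x)+(Mf)(x)=(1+\eta)K_y+o(\e^3)\qquad\text{for }x\ne y.$$
Put $g(x)=f(x)-K_y$ for $x\ne y$, and $g(y)=0$. Then for $x\ne y$,
$$g(x)+(Mg)(x)=K_y((1-t)d_x+M_{xy})+o(\e^3).$$
So $|g|\le M|g|+O(\e^2)d+o(\e^3)$ in every coordinate. Iterating gives
$$|b(x,y)-K_y|\le\Delta_x:=O(\e^2)\sum_{i\ge0}(M^id)_x+o(\e^3)\qquad\text{for }x\ne y,$$
where $\Delta_x$ does not depend on $y$. By \eqref{dsum}, $\sum_x\Delta_x=o(\e^3n)$.

The matrix $N=W^1-W^0$ has zero diagonal, and satisfies $\sum_xN_{xy}=-d_y\le0$ and $\sum_y|N_{xy}|\le2\eta$. Since $\partial\ln\pi/\partial w_{xy}=-b(x,y)$, we get
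$$-2\frac{d}{dt}\ln\pi(W^t)=\sum_{x,y}N_{xy}b(x,y)\le-\sum_yd_yK_y+2\eta\sum_x\Delta_x\le o(k\e^3).$$
Integrating over $t$ proves Lemma \ref{lem5}.
\proofend

\subsection{Removing a vertex}

Here we prove Lemma \ref{lem6}. In this subsection we write $n$ for $i$ and reset $w=c/n$. Let $H^*$ have $n+1$ vertices and all weights $w$. Fix a vertex $v$, and let $H=H^*-v$. Let $\mu^*$ be the law of $H^*$ conditioned to be planar, and let $\mu$, as before, be the law of $H$ conditioned to be planar.

For a component $C$ of a planar $H$ put $y_C=w|C|$. Let $u_C$ be the proportion of the $|C|^2$ ordered pairs in $C$, including the diagonal ones, that are not blocked.

\medskip\noindent{\bf Step 1: the effect of one vertex.}
We show that for some constants $c_1,c_2>0$,
\begin{equation}\label{ratio}
\ln\frac{\pi_n}{\pi_{n+1}}\ge c_1\E_\mu\sum_Cy_C^3-c_2\E_\mu\sum_Cu_Cy_C^3-O(1/n).
\end{equation}
For planar $H$ let $q(H)=\Pr(H^*\text{ is planar}\mid H)\in[e^{-c},1]$. The weights defining $\pi_n$ are $wn/(n-1)$, so a change of measure gives
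$$\frac{\pi_n}{\pi_{n+1}}=\E_{\mu^*}\left[e^{-c/2}\brac{\frac n{n-1}}^{e(H)}\frac1{q(H)}\right].$$
By symmetry $\E_{\mu^*}e(H)=\frac{n-1}2\E_{\mu^*}\deg(v)$, and $\E_{\mu^*}\deg(v)\le c$. So by Jensen's inequality,
\begin{equation}\label{jensen}
\ln\frac{\pi_n}{\pi_{n+1}}\ge\E_{\mu^*}\left[\frac{\deg(v)-c}2-\ln q(H)\right]-O(1/n).
\end{equation}
Let $\alpha_l(C)$ be the probability that joining $v$ to $l$ independent uniform vertices of $C$ keeps the graph planar. Then $\alpha_0=\alpha_1=1$, and $\alpha_l\le\alpha_2=u_C$ for $l\ge2$. Put $S_C(y)=\sum_l\alpha_ly^l/l!$. The graph $H^*$ is planar if and only if each $H^*[C\cup\{v\}]$ is. Hence
$$q(H)=\prod_Ce^{-y_C}S_C(y_C),\qquad\E_{\mu^*}(\deg(v)\mid H)=\sum_C\frac{y_CS_C'(y_C)}{S_C(y_C)}.$$
As $\sum_Cy_C=c$, the expectation in \eqref{jensen} is $\E_{\mu^*}\sum_C\Theta_C(y_C)$, where
$$\Theta_C(y)=\frac y2-\ln S_C(y)+\frac{yS_C'(y)}{2S_C(y)}.$$
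Write $S_C(y)=(1+y)(1+R(y))$. For $y\le c$ we have $R=u_Cy^2/2+O(u_Cy^3)$ and $yR'=u_Cy^2+O(u_Cy^3)$. The quadratic terms therefore cancel in
$$\Theta_C(y)=\f(y)-\ln(1+R)+\frac{yR'}{2(1+R)}\ge\f(y)-O(u_Cy^3).$$
The law of $H$ under $\mu^*$ has density between $e^{-c}$ and $e^c$ with respect to $\mu$. Together with \eqref{phi}, this gives \eqref{ratio}.

\medskip\noindent{\bf Step 2: three identities.}
We use a ghost vertex, a device familiar from percolation theory \cite{AB}. Let $\gamma>0$ be a small constant and $s=\gamma^2\e^2$. In Steps 2 and 3, the constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $\gamma$. Let $H$ have law $\mu$. Add a new vertex $o$, and join it to each vertex by an independent Poisson number of edges with mean $s$. These edges play no part in the planarity condition. We write $\E$ for expectation in this space.

Let $\Gamma$ be the component of $o$, and let $Z=V(\Gamma)\setminus\{o\}$. Put
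$$m=|Z|,\qquad\zeta=wm-\e=1-w(n-m).$$
Let $j$ be the cycle rank of $\Gamma$, and $\ell$ the number of its edges that are not bridges. So $\Gamma$ has $m+j-\ell$ bridges. Let $U$ be the number of unordered pairs of distinct vertices of $Z$ that are not blocked in $H$. Adding a bridge never destroys planarity, and adding an edge inside $\Gamma$ does not change $m$. So \eqref{mecke}, together with its analogue for the edges at $o$, gives for every function $f$
\begin{align}
\E[(m+j-\ell)f(m)]&=\E\Big[(wm+s)\sum_{x\notin Z}f(m+|C_x|)\Big],\label{I1}\\
\E[\ell f(m)]&=\E[(wU+sm)f(m)].\label{I2}
\end{align}

Call $x\in Z$ \emph{subdividing} if it sends exactly two edges to the component of $o$ in $\Gamma-x$, and these go to two distinct vertices other than $o$. Deleting the two edges moves $x$ out of $Z$ and leaves their other ends as an unblocked pair in $Z$. Conversely, joining a vertex outside $Z$ to such a pair preserves planarity and makes it subdividing. Applying the Mecke formula twice, we see that the number $n_2$ of subdividing vertices satisfies
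\begin{equation}\label{I3}
\E n_2=w^2\E[U(n-m)].
\end{equation}

Consider a block of $\Gamma$ with $\ell'$ edges and cycle rank $j'\ge1$, rooted at its vertex closest to $o$. It has $\ell'-j'$ non-root vertices, and its degrees satisfy $\sum(\deg-2)=2j'-2$. So at most $2j'$ non-root vertices have degree at least $3$ in the block or are adjacent to the root. All the others are subdividing. Hence $n_2\ge\ell-3j$. On the other hand, \eqref{I2} and \eqref{I3} give $\E n_2\le\E[\ell(1-\zeta)]$. Therefore
\begin{equation}\label{lz}
\E[\ell\zeta]\le3\E j.
\end{equation}

\noindent{\bf Step 3: most pairs in $Z$ are blocked.}
Put $M_0=w\E m$ and $M_2=w\E[m\zeta^2]$. Then $|w\E[m\zeta]|\le\sqrt{M_0M_2}$.

Let $j_0$ be the cycle rank of $H[Z]$. We apply the second part of Lemma \ref{lem2}, with $\e-w$ in place of $\e$ and with the neighbors of $o$ as seeds. Using \eqref{avg} and dividing by the lower bound of Lemma \ref{lem1}, we get $\E j_0\le\ln\E e^{j_0}=o(\e^3n)$. Further, $j-j_0$ is at most the number of edges at $o$ that are not bridges, and this has mean $s\E m$. Thus
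\begin{equation}\label{Ej}
w\E j\le sM_0+o(\e^3).
\end{equation}

Taking $f(m)=\zeta$ in \eqref{I1} and rearranging gives
$$\E[m\zeta^2]=\E[(\ell-j)\zeta]+\frac sw\E[\zeta(1-\zeta)]+w\E\Big[(wm+s)\sum_{x\notin Z}|C_x|\Big].$$
The first term is at most $(3+\e)\E j$ by \eqref{lz}, and the second is at most $s\E m$. For the third, the Mecke formula for the edges at $o$ gives
$$s\E\Big[(wm+s)\sum_{x\notin Z}|C_x|\Big]=\E\sum_{\text{bridges }ox}|C_x|\brac{w(m-|C_x|)+s}\le\E[m(\zeta+\e+s)].$$
As $w/s=o(\e)$, these bounds and \eqref{Ej} show that
$$M_2\le O(sM_0)+o(\e^3)+o(\e)\brac{\sqrt{M_0M_2}+\e M_0}.$$
Hence $M_2=O(sM_0)+o(\e^3)$.

Taking $f=1$ in \eqref{I1} and \eqref{I2} gives
$$w^2\E U+cs=w\E[m\zeta]+w\E j.$$
Since $\sqrt{M_0M_2}\le\sqrt sM_0+M_2/\sqrt s$, the right-hand side is at most $O(\sqrt sM_0)+o(s)$. We conclude that
\begin{equation}\label{moments}
M_0=\Omega(\gamma\e),\qquad w^2\E U=O(\gamma\e M_0),\qquad M_2=O(\gamma^2\e^2M_0).
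\end{equation}

It remains to estimate the two sums in \eqref{ratio}. Pairs from different components are not blocked. So for small $\gamma$,
$$\E\sum_{C\subseteq Z}y_C^2\ge w^2\E(m^2-2U)=\e M_0+w\E[m\zeta]-2w^2\E U\ge\e M_0/2.$$
As $\E\sum_{C\subseteq Z}y_C=M_0$, the Cauchy--Schwarz inequality gives
$$\E\sum_Cy_C^3\ge\e^2M_0/4.$$
Next, $\sum_{C\subseteq Z}u_Cy_C^3$ is at most $2\e w^2(m+2U)$ if $wm\le2\e$, and at most $(wm)^3\le4wm\zeta^2$ otherwise. By \eqref{moments} its expectation is $O(\gamma\e^2M_0)$. For the components outside $Z$ we use $t^2e^{-t}\le2(1-e^{-t})$ to get
$$\E\sum_{C\not\subseteq Z}y_C^3=\E\sum_Cy_C^3e^{-s|C|}\le2(w/s)^2M_0=o(\e^2M_0).$$
So for a small enough constant $\gamma$, the right-hand side of \eqref{ratio} is at least $c_1\e^2M_0/8-O(1/n)=\Omega(\gamma\e^3)$. This proves Lemma \ref{lem6}, and with it Theorem \ref{th1}.
\proofend

\section{Proof of Theorem \ref{th3}}

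We join several slightly subcritical cliques. Some edges inside the cliques are wasted on cycles, and this keeps the whole graph subcritical.

Let $k$ be a large constant and $x=k^{-1/7}$. Implied constants are absolute unless indicated, and $r$ is large in terms of $k$. Let $t$ be the least multiple of $k-1$ with $t\ge r^{2/3}/x$. Take $k$ disjoint cliques of order $N=r-t+1$, and put a $\frac t{k-1}$-regular bipartite graph between every two of them. The resulting graph $G$ is $r$-regular. Let $p=(1+\lambda r^{-1/3})/r$ with $0\le\lambda\le\lambda_1:=x^3$, and put
$$\delta=1-(N-1)p=tp-\lambda r^{-1/3}=\Theta(r^{-1/3}/x).$$

Let $C$ be the component of a given vertex in $\mathbb{G}_{N,p}$, and let $\chi=\E|C|$. The expected number of edges of $C$ is $p$ times the expected number of pairs meeting $C$. So
$$\chi-1\le p(N-1)\chi-p\,\E\binom{|C|}2.$$
By \eqref{trees}, $\Pr(|C|=m)=\Omega(m^{-3/2})$ for $m\le\delta^{-2}$. Thus $\E\binom{|C|}2=\Omega(\delta^{-3})$, and $\delta\chi\le1-\Omega(x^3)$. Since $tp/\delta=1+O(x^4)$, we get
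$$\chi tp\le1-\Omega(x^3).$$

Now work in $G_p$. Split a path from a vertex $u$ at its edges between cliques, and apply the BK inequality. For each of the cliques $Q$ this gives
$$\E|C_u\cap Q|\le\chi\one(u\in Q)+\frac\chi{k-1}\sum_{i\ge1}(\chi tp)^i=O(r^{1/3})\brac{x\one(u\in Q)+x^5}.$$
Let $v\ne u$ lie in $Q$. Summing over the last edge of a path, we have $\Pr(u\con v)\le p\sum_{v'\in N_G(v)}\Pr(u\con v')$. This shows first that $\Pr(u\con v)\le p\E|C_u|=O_k(r^{-2/3})$. Using that bound for the neighbors $v'\ne u$ outside $Q$, of which there are at most $t$, we then get
$$\Pr(u\con v)\le p\E|C_u\cap Q|+O_k(1/r)=O(r^{-2/3})\brac{x\one(u\in Q)+x^5}.$$

By the BK inequality, $G_p$ contains a subdivision of $K_5$ with probability $O_k(r^{5-20/3})=o(1)$. For $K_{3,3}$ we sum over the six branch vertices and expand the product of the nine connection probabilities. This gives the bound
$$O(1)\sum_{F\subseteq E(K_{3,3})}x^{9-|F|}x^{5|F|}k^{c(F)}=O(1)\sum_Fx^{9+4|F|-7c(F)},$$
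where $c(F)$ is the number of components of $K_{3,3}-F$. If $c(F)=1$, the exponent is at least $2$. Otherwise $3c(F)\le2|F|$, as $K_{3,3}$ is $3$-edge-connected, and the exponent is at least $9-2|F|/3\ge3$.

By Kuratowski's theorem, $G_p$ is non-planar with probability $O(x^2)+o(1)$. By \cite{LPW} and monotonicity, $\grp$ is non-planar with probability at least an absolute positive constant. Taking $k$ large completes the proof.
\proofend

\section{Concluding remarks}

We have shown that above the critical window $K_{r+1}$ is the graph of minimum degree $r$ whose random subgraph is the most likely to be planar. Some lower bound on $r$ is needed for this, since the octahedron and the icosahedron are counterexamples for $r=4$ and $r=5$. We have not determined the smallest admissible $\lambda_0$, nor the extremal graphs below it.

Theorem \ref{th2} assumes only a bound on the average degree, while the proof of Lemma \ref{lem5} uses the minimum degree. We do not know whether $K_{r+1}$ is also the exact maximizer among graphs of average degree at least $r$.

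Lemma \ref{lem2} applies to arbitrary small edge probabilities, and for irregular graphs it can give more than Theorem \ref{th2}. Since $\Lambda(h)\ge h^2/2$ and $\Lambda(h)\sim h^2/2$ as $h\to 0$, the rate $I(W)$ is positive exactly when the largest eigenvalue of $W$ exceeds $1$. This agrees with the spectral threshold for large components found in \cite{CMW}.

\end{document}
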